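\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\vertex}{vert}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{Generating the ideals of toric surfaces in degree at most the volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the homogeneous ideal of every projective toric surface, normal or not, is generated by binomials whose degree is at most the degree of the surface. This settles the two-dimensional case of a problem posed by Sturmfels in 1995. The bound was known for toric curves, in codimension two, and under various hypotheses on the singularities.
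\end{abstract}

\section{Equations of toric varieties}

The additive relations among a finite set of lattice points are studied in several fields. They are the equations of toric varieties, the moves of Markov chains in statistics~\cite{DS}, and the improving steps of integer programs. In each setting one wants to know how long the relations in a generating set have to be.

Let $A\subseteq\Z^d$ be a set of $n$ points that generates $\Z^d$ affinely. Put $P=\conv(A)$ and $V=\vol(P)$, where volume is scaled so that a unimodular simplex has volume $1$. We identify a point $p$ with the vector $(p,1)\in\R^{d+1}$. A vector $u\in\N^A$ is regarded as a multiset of $|u|=\sum_pu_p$ points, with sum $Au=\sum_pu_p\,p\in\Z^{d+1}$. Over any field, the \emph{toric ideal} $I_A$ is generated by the binomials $X^u-X^{u'}$ with $Au=Au'$. It defines a projective variety of dimension $d$, codimension $n-d-1$ and degree $V$.

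The conjecture of Eisenbud and Goto~\cite{EG} predicts that $I_A$ has regularity at most $V-n+d+2$. Sturmfels~\cite[Conjecture 4.1]{Stu} singled out its consequence that the ideal of a variety of degree $V$ is generated in degree at most $V$, and pointed out that this is open even for toric varieties. For arbitrary varieties both statements turned out to be false~\cite{MP}, and the regularity bound fails already for surfaces~\cite{HK}. The toric case has remained open; see~\cite{CH} for a recent account. Earlier work either restricts the variety or weakens the bound.

\subsection{Special classes}

The Eisenbud--Goto bound holds for arithmetically Cohen--Macaulay varieties~\cite{EG}, for curves~\cite{GLP}, and for smooth surfaces in characteristic zero~\cite{Laz}. For toric curves, generation in degree $V$ also follows from a pigeonhole argument of Diaconis, Graham and Sturmfels~\cite{DGS}. Peeva and Sturmfels~\cite{PS} proved the regularity bound for toric varieties of codimension two. When $P$ is a simplex, there are further results for smooth varieties~\cite{HH}, seminormal rings~\cite{Nit}, and varieties with one singular point~\cite{GGG}; see also~\cite{HS}.

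\subsection{General bounds}

Sturmfels~\cite[Lemma 4.6]{Stu} showed that $I_A$ is generated in degree at most $(n-d-1)V$. He proposed the true circuit conjecture as a way to remove the first factor, but Tatakis and Thoma~\cite{TT} refuted it. The Steinitz lemma, used as in~\cite{EW}, replaces this factor by one that depends only on $d$. For the regularity, Caviglia and Hilmer~\cite{CH} recently obtained the bound $V^V(V-1)$.

\section{Our contribution}\label{sec:results}

We prove the conjectured degree bound for all toric surfaces.

\begin{theorem}\label{thm:main}
Let $A\subseteq\Z^2$ be a finite set that generates $\Z^2$ affinely, and let $V=\vol(\conv(A))$. Then $I_A$ is generated by binomials of degree at most $V$.
\end{theorem}

There is no hypothesis on the codimension, the singularities or the shape of the polygon. The bound is attained for each $V\geq3$: the points $(0,0),(1,0),(0,1),(-1,2-V)$ give the principal ideal generated by $X_0^V-X_1X_2^{V-2}X_3$. We do not settle Sturmfels' problem for $d\geq3$, and we do not prove the stronger regularity bound for $d=2$.

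The proof rests on three statements about rewriting a multiset so that it uses a point from a prescribed set. From now on $d=2$, and $[p,p',p'']$ is the normalized area of the triangle $pp'p''$. In these statements and their proofs,
\begin{equation}\label{eq:standing}
\emptyset\neq B\subseteq A,\qquad u\in\N^A\text{ contains no point of }B,\qquad k:=|u|\geq V.
\end{equation}
We write $u(\sigma)=\sum_{p\in\sigma}u_p$, and $\vertex(P)$ for the set of vertices of $P$.

\begin{definition}
An \emph{exchange} is a pair $v,v'\in\N^A$ such that
\begin{enumerate}[(a)]
\item $Av=Av'$, $v\leq u$ and $|v|\leq V$;
\item all points of $v'$ lie in $\vertex(P)\cup B$;
\item $v'$ contains a point of $B$, or $v$ contains a point that is not a vertex of $P$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{weighting} is a positive function $w$ on a nonempty set $B'\subseteq B$, extended by zero to $\vertex(P)\cup B'$. A \emph{cell} of $w$ is a noncollinear set $\rho\subseteq\vertex(P)\cup B'$ for which there is a linear function $\ell_\rho$ on $\R^3$ with $\ell_\rho\geq w$ on $\vertex(P)\cup B'$, and with equality exactly on $\rho$. The convex hulls of the cells form a regular subdivision of $P$. We write $\vol(\rho)$ for $\vol(\conv(\rho))$, and $\st_w(\sigma)$ for the total volume of the cells that contain a set $\sigma$.
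\end{definition}

\begin{theorem}\label{thm:hall}
Suppose that some weighting $w$ satisfies $\st_w(\sigma)\leq k-u(\sigma)$ for all nonempty $\sigma\subseteq\vertex(P)\setminus B$. Then an exchange exists.
\end{theorem}

This criterion is not always applicable (see Example~\ref{ex:gap}). The second one allows us to interpolate between two subdivisions. Let $a\notin B$ be a vertex of $P$, and let $b,b'$ be the two adjacent vertices, in either order. A \emph{fan} at $a$ is a nonempty sequence $Q=(q_1,\dots,q_t)$ of points of $B$ that lie on distinct rays from $a$, ordered from the ray $ab$ to the ray $ab'$. We put
\[
\st(Q)=[a,b,q_1]+\sum_{i=1}^{t-1}[a,q_i,q_{i+1}]+[a,q_t,b'].
\]

\begin{theorem}\label{thm:flip}
Let $Q=(q_1,\dots,q_t)$ be a fan at $a$ with $t\geq2$, and let $Q'=(q_2,\dots,q_t)$. Suppose that $\st(Q')\leq k-u_a<\st(Q)$, and define $\theta\in(0,1]$ by $(1-\theta)\st(Q)+\theta\st(Q')=k-u_a$. If
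\begin{equation}\label{eq:edges}
(1-\theta)[a,b,q_1]+\theta[a,b,q_2]\leq k-u_a-u_b
\qquad\text{and}\qquad
[a,q_t,b']\leq k-u_a-u_{b'},
\end{equation}
then an exchange exists.
\end{theorem}

\begin{theorem}\label{thm:dichotomy}
If the centroid $Au/k$ lies in $\conv(B)$, then the hypothesis of Theorem~\ref{thm:hall} holds for some weighting, or the hypotheses of Theorem~\ref{thm:flip} hold for some fan.
\end{theorem}

The main theorem follows quickly from these three results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J$ be the ideal generated by the binomials of $I_A$ of degree at most $V$. We show by induction on $k=|u|$ that $Au=Au'$ implies $X^u-X^{u'}\in J$. We may assume that $k>V$. If $u$ and $u'$ have a common point, we divide by its variable and apply the induction hypothesis.

Otherwise let $B$ be the support of $u'$. Then~\eqref{eq:standing} holds and $Au/k=Au'/k\in\conv(B)$. By Theorems~\ref{thm:hall}, \ref{thm:flip} and~\ref{thm:dichotomy} there is an exchange $v,v'$. The multiset $u''=u-v+v'$ satisfies $Au''=Au'$ and $X^u-X^{u''}\in J$. If $v'$ contains a point of $B$, then $u''$ and $u'$ have a common point, and we are done. If not, then $u''$ again contains no point of $B$, and it has fewer points outside $\vertex(P)$ than $u$, counted with multiplicity. We repeat the argument with $u''$ in place of $u$. The second alternative can occur only finitely often.
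\end{proof}

Several ingredients have precedents. Working modulo the lattice spanned by a simplex and applying the pigeonhole principle goes back to Gomory~\cite{Gom}, and is used for simplicial toric rings in~\cite{HS}. Ho\c{s}ten and Thomas~\cite{HT} study these group relaxations for all simplices of a regular triangulation. Theorem~\ref{thm:hall} is a combinatorial form of the principle that a product of prime ideals, with exponents given by an intersection cycle, lies in the ideal of the intersection; see Koll\'ar~\cite{Kol}, and~\cite{KSZ} for the volumes as multiplicities in the toric case. We also use a generic translate of the lattice, as do Canny and Emiris~\cite{CE}. The steps that we have not seen elsewhere are the exact interpolation behind Theorem~\ref{thm:flip} and the area estimates behind Theorem~\ref{thm:dichotomy}.

The three theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclude} gives an application and discusses higher dimensions.

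\section{Proofs of Theorems~\ref{thm:hall}, \ref{thm:flip} and~\ref{thm:dichotomy}}\label{sec:proofs}

For $\rho\subseteq A$, let $C_\rho$, $\N\rho$ and $\Z\rho$ be the cone, the monoid and the group generated by $\rho$ in $\R^3$. For a set $\tau$ of three noncollinear points, let $\Pi_\tau=\{\sum_{p\in\tau}\lambda_pp:0\leq\lambda_p<1\}$. This is a fundamental domain for $\Z\tau$, which has index $\vol(\tau)$ in $\Z^3$.

Call $\delta\in\R^3$ \emph{generic} if $\Lambda:=\delta+\Z^3$ meets no plane spanned by two vectors of $A$. The generic vectors are dense, since only countably many planes are excluded. Fix a generic $\delta$ and a weighting $w$. A \emph{family of states} for a cell $\rho$ is a finite family $Z_\rho$ of points with
\[
\Lambda\cap C_\rho=Z_\rho+\N\rho.
\]
Two members of a family count as different states even if they are equal as points. Finally, let $f=\min_\rho\ell_\rho$, where $\rho$ runs over the cells.

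\begin{lemma}\label{lem:basic}
Let $\rho$ be a cell.
\begin{enumerate}[(a)]
\item There is a family of states for $\rho$ with $\vol(\rho)$ members.
\item We have $f=\ell_\rho$ on $C_\rho$.
\item If $z\in\Lambda\cap C_\rho$ and $p\in\vertex(P)\setminus B$, then $f(z+p)\geq f(z)$. The inequality is strict if $p\notin\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), triangulate $\conv(\rho)$ using points of $\rho$, and take the points of $\Lambda\cap\Pi_\tau$ for all triangles $\tau$. For (b), every cell $\rho'$ satisfies $\ell_{\rho'}\geq w=\ell_\rho$ on $\rho$, so $\ell_{\rho'}\geq\ell_\rho$ on $C_\rho$. For (c), every $\ell_{\rho'}$ is nonnegative at $p$, so $f(z+\varepsilon p)$ is nondecreasing in $\varepsilon$. Since $\delta$ is generic, $z$ is an interior point of $C_\rho$. Thus for small $\varepsilon>0$ we have $f(z+p)\geq f(z+\varepsilon p)=f(z)+\varepsilon\ell_\rho(p)$. If $p\notin\rho$, then $\ell_\rho(p)>w(p)=0$.
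\end{proof}

\subsection{Proof of Theorem~\ref{thm:hall}}

Suppose that a family of states has been chosen for every cell. An \emph{assignment} gives each state $z$ a point $p(z)\in A$, using each $p\in A$ at most $u_p$ times. A state $z\in Z_\rho$ is \emph{idle} if $p(z)\in\rho$. The vector $z+p(z)$ lies in $\Lambda$ and in the cone of some cell $\rho'$. Hence we can choose a \emph{successor} $z^+\in Z_{\rho'}$ and a multiset $o(z)$ of points of $\rho'$ with
\begin{equation}\label{eq:step}
z+p(z)=z^++A\,o(z).
\end{equation}

\begin{prop}\label{prop:cycle}
Suppose that there are at most $V$ states, and that the assignment and the successors can be chosen so that every cycle of the map $z\mapsto z^+$ contains a state that is not idle. Then an exchange exists.
\end{prop}

\begin{proof}
The set of states is finite and nonempty, so the map has a cycle $\Gamma$. Let $v$ be the multiset of the points $p(z)$ with $z\in\Gamma$, and let $v'=\sum_{z\in\Gamma}o(z)$. Then $v\leq u$, $|v|\leq V$, and all points of $v'$ lie in $\vertex(P)\cup B$. Summing~\eqref{eq:step} over $\Gamma$ gives $Av=Av'$.

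If $v$ contains a point that is not a vertex, we are done. Otherwise $p(z)\in\vertex(P)\setminus B$ for all $z\in\Gamma$, and Lemma~\ref{lem:basic} gives
\[
f(z)\leq f(z+p(z))=f(z^+)+\sum_pw(p)\,o(z)_p.
\]
The inequality is strict when $z$ is not idle. Summing over $\Gamma$, we get $\sum_pw(p)v'_p>0$. Therefore $v'$ contains a point of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Take the states of Lemma~\ref{lem:basic}(a); there are $V$ of them. Form a bipartite graph between the states and the $k$ elements of $u$, joining a state of $Z_\rho$ to all elements that do not lie in $\rho$. Let $S$ be a nonempty set of states, and let $\sigma$ consist of the points of $\vertex(P)\setminus B$ that belong to the cells of all states in $S$. Then $S$ has $k-u(\sigma)$ neighbors. If $\sigma\neq\emptyset$, then $|S|\leq\st_w(\sigma)\leq k-u(\sigma)$. If $\sigma=\emptyset$, then $|S|\leq V\leq k$. By Hall's marriage theorem there is an assignment without idle states, and Proposition~\ref{prop:cycle} applies.
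\end{proof}

\subsection{Proof of Theorem~\ref{thm:flip}}

A convex quadrilateral has two triangulations, and each gives a family of states. The next lemma interpolates between them without increasing the number of states. The points $z(s)$ in its proof come from a stratification of the circle, a special case of the one used in~\cite{HHL}.

\begin{lemma}\label{lem:mix}
Let $\rho=\{a,b,q,q'\}$ be a cell whose points are the four vertices of a convex quadrilateral, in this cyclic order. Let $\theta\in(0,1]$ be such that $\kappa:=\theta[b,q,q']$ is an integer. Then for a suitable generic $\delta$ there is a family of states for $\rho$, partitioned into $Z_a$, $Z_b$ and $Z_0$, with the following properties.
\begin{enumerate}[(a)]
\item $|Z_a|\leq\kappa$, \ $|Z_b|+|Z_0|\leq\vol(\rho)-\kappa$, \ and \ $|Z_0|\leq\big\lceil(1-\theta)[a,b,q]+\theta[a,b,q']\big\rceil$.
\item $Z_a+a\subseteq(Z_a\cup Z_0)+\N(\rho\setminus\{a\})$ \ and \ $Z_b+b\subseteq(Z_b\cup Z_0)+\N(\rho\setminus\{b\})$.
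\end{enumerate}
\end{lemma}

\begin{proof}
By Cramer's rule, $[b,q,q']\,a+[a,b,q']\,q=[a,q,q']\,b+[a,b,q]\,q'$. The greatest common divisor $e$ of the four coefficients is the index of $\Z\rho$ in $\Z^3$. Dividing by $e$, we obtain
\begin{equation}\label{eq:circuit}
\alpha a+\gamma q=\beta b+\gamma'q',\qquad \alpha+\gamma=\beta+\gamma'=\vol(\rho)/e,\qquad\gcd(\alpha,\beta,\gamma,\gamma')=1.
\end{equation}
Choose a generic $\delta$ on which the four primitive inner facet normals of $C_\rho$ take values in $(0,1)$. Then an integer vector $z$ satisfies $\delta+z\in C_\rho$ if and only if $z\in C_\rho$. The set $\Lambda$ consists of $e$ cosets of $\Z\rho$, and we choose states in each coset separately, in one of three ways.

\smallskip
\emph{Cosets of type $a$.} Use the triangles $\tau=\{b,q,q'\}$ and $\tau'=\{a,b,q'\}$. Put the $\alpha$ points of the coset in $\Pi_\tau$ into $Z_a$, and its $\gamma$ points in $\Pi_{\tau'}$ into $Z_0$. Every point of the coset in $C_\rho$ is one of these states plus an element of $\N\tau$ or $\N\tau'$. Let $z$ be a state in $\Pi_\tau$. If $z+a\in C_\tau$, then (b) holds for $z$. If $z+a\in C_{\tau'}$, then its coefficient of $a$ in the basis $\tau'$ is less than $1$. Indeed, otherwise $z\in C_{\tau'}$, although $z$ is an interior point of $C_\tau$. So (b) holds in this case too.

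\smallskip
\emph{Cosets of type $b$.} Proceed in the same way with the triangles $\{a,q,q'\}$ and $\{a,b,q\}$. This puts $\beta$ states into $Z_b$ and $\gamma'$ states into $Z_0$.

\smallskip
Write $\theta e=j+\eta$ with $j\in\Z$ and $0\leq\eta<1$. If $\eta=0$, take $j$ cosets of type $a$ and $e-j$ of type $b$. All three bounds in (a) then hold with equality. If $\eta>0$, take $j$ cosets of type $a$ and $e-j-1$ of type $b$, leaving out the coset $\delta+\Z\rho$.

\smallskip
\emph{The remaining coset.} For $s\in\R$, with $\{\cdot\}$ denoting the fractional part, define
\begin{align*}
z(s)&=\delta+\{s\alpha\}a+\{s\gamma\}q+\{-s\beta\}b+\{-s\gamma'\}q'\\
&=\delta-\lfloor s\alpha\rfloor a-\lfloor s\gamma\rfloor q+\lceil s\beta\rceil b+\lceil s\gamma'\rceil q'.
\end{align*}
The two expressions agree by~\eqref{eq:circuit}. So $z(s)$ has period $1$ and lies in $(\delta+\Z\rho)\cap C_\rho$. Conversely, by the choice of $\delta$, every point of this set has the form $\delta+\sum_{p\in\rho}\lambda_pp$ with $\lambda\geq0$ and $\sum_p\lambda_pp\in\Z\rho$. Then $\lambda$ is congruent modulo $\Z^4$ to a real multiple of the relation~\eqref{eq:circuit}. Hence the point lies in $z(s)+\N\rho$ for some $s\in[\eta-1,\eta]$.

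We now \emph{mark} certain parameters $s$ and take the corresponding $z(s)$ as states.
\begin{itemize}
\item Mark $s=0$, and put $z(0)$ into $Z_0$.
\item Mark $s\in(0,\eta]$ if $s\gamma$ or $s\alpha$ is an integer. Put $z(s)$ into $Z_0$ if $s\gamma\in\Z$, and into $Z_a$ otherwise.
\item Mark $s\in[\eta-1,0)$ if $s\gamma'$ or $s\beta$ is an integer. Put $z(s)$ into $Z_0$ if $s\gamma'\in\Z$, and into $Z_b$ otherwise.
\end{itemize}
For $0\leq s'\leq s\leq\eta$ we have
\[
z(s)+\big(\lfloor s\alpha\rfloor-\lfloor s'\alpha\rfloor\big)a+\big(\lfloor s\gamma\rfloor-\lfloor s'\gamma\rfloor\big)q\ \in\ z(s')+\N\{b,q'\}.
\]
If $s'$ is the largest marked parameter with $s'\leq s$, both coefficients on the left vanish. Thus $z(s)$ is a state plus an element of $\N\rho$. If $z(s)$ was put into $Z_a$ and $s'$ is the largest marked parameter with $s'<s$, the coefficients are $1$ and $0$, which gives (b). Replacing $s$ by $-s$ interchanges $(a,q,\alpha,\gamma)$ with $(b,q',\beta,\gamma')$, so the same arguments apply on $[\eta-1,0]$. We have therefore obtained a family of states that satisfies (b).

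It remains to count. The number $\eta\alpha=\kappa-j\alpha$ is an integer, and the last coset contributes at most $\eta\alpha$ states to $Z_a$. So $|Z_a|\leq\kappa$. It contributes at most $(1-\eta)\beta$ states to $Z_b$, and its contribution to $Z_0$ is
\[
1+\lfloor\eta\gamma\rfloor+\lfloor(1-\eta)\gamma'\rfloor\ <\ 1+\eta\gamma+(1-\eta)\gamma'.
\]
To see that the inequality is strict, suppose that $\eta\gamma$ and $\eta\gamma'$ were both integers. Then so would be $\eta\beta=\eta\alpha+\eta\gamma-\eta\gamma'$, contradicting $0<\eta<1$ and the last condition in~\eqref{eq:circuit}. Adding the other cosets, we find
\begin{align*}
|Z_0|&<1+\theta e\gamma+(1-\theta)e\gamma'=1+\theta[a,b,q']+(1-\theta)[a,b,q],\\
|Z_b|+|Z_0|&<1+\theta e\gamma+(1-\theta)e(\beta+\gamma')=1+\vol(\rho)-\kappa.
\end{align*}
The left sides are integers, so (a) follows.
\end{proof}

Given a vertex $a$ with neighbors $b,b'$, we let $x$ and $y$ be the linear functions on $\R^3$ with
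\begin{equation}\label{eq:xy}
x(p)=[a,p,b']\quad\text{and}\quad y(p)=[a,b,p]\qquad\text{for }p\in P.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
We have $\st(Q)-\st(Q')=[a,b,q_1]+[a,q_1,q_2]-[a,b,q_2]>0$, so $q_1$ is not in the triangle $abq_2$. In particular, it is not on the edge $ab$. Hence $a,b,q_1,q_2$ are the vertices of a convex quadrilateral, and $\st(Q)-\st(Q')=[b,q_1,q_2]$. It follows that
\[
\kappa:=\theta[b,q_1,q_2]=\st(Q)-(k-u_a)
\]
is an integer.

We first make this quadrilateral a cell. Consider the concave function
\[
g(p)=\sum_{i=2}^t\min\Big\{\frac{y(p)}{y(q_i)},\ \frac{x(p)}{x(q_i)}\Big\}
\]
on $P$, where the second entry of the last minimum is omitted if $x(q_t)=0$. Its maximal domains of linearity are the sectors into which the rays $aq_2,\dots,aq_t$ cut $P$. It vanishes on the edge $ab$, and on the edge $ab'$ if $x(q_t)>0$, and it is positive elsewhere. Let $w$ be the weighting with $B'=\{q_1,\dots,q_t\}$ and $w(q_i)=g(q_i)$. The linear pieces of $g$ show that
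\[
\rho=\{a,b,q_1,q_2\},\qquad\{a,q_i,q_{i+1}\}\ \ (2\leq i<t),\qquad\text{and}\qquad\tau=\{a,q_t,b'\}\ \ (\text{if }x(q_t)>0)
\]
are cells. They cover a neighborhood of $a$ in $P$, so no other cell contains $a$. Their total volume is $\st(Q)$.

Choose $\delta$ and the states for $\rho$ by Lemma~\ref{lem:mix}, and the states for all other cells by Lemma~\ref{lem:basic}(a). There are at most $V$ states. Assign the point $a$ to the states in $Z_a$ and to the states of all cells that do not contain $a$. This is possible because their number is at most
\[
\kappa+V-\st(Q)=V-k+u_a\leq u_a.
\]
At most $\st(Q)-\kappa=k-u_a$ states remain. We assign to them the $k-u_a$ other elements of $u$, in such a way that no state in $Z_0$ receives $b$ and no state of $\tau$ receives $b'$. Hall's condition holds for subsets of $Z_0$ and for sets of states of $\tau$, by~\eqref{eq:edges} and Lemma~\ref{lem:mix}(a). Any other nonempty set of remaining states has all $k-u_a$ elements as neighbors. So such an assignment exists.

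The only idle states are those in $Z_a$ and those in $Z_b$ that received $b$. Choose their successors according to Lemma~\ref{lem:mix}(b). A cycle of idle states would then lie entirely in $Z_a$ or entirely in $Z_b$. Summing~\eqref{eq:step} over it would place a positive multiple of $a$ in $\N(\rho\setminus\{a\})$, or a positive multiple of $b$ in $\N(\rho\setminus\{b\})$. Both are impossible, since $a$ and $b$ are vertices of $P$. Proposition~\ref{prop:cycle} now gives an exchange.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dichotomy}}

Let $r=Au/k\in\conv(B)$. If $ab$ is an edge of $P$, then $[a,b,\cdot\,]$ is affine on $P$, vanishes at $a$ and $b$, and is at most $V$. Averaging over $u$ gives
\begin{equation}\label{eq:edge-average}
[a,b,r]\leq\frac Vk(k-u_a-u_b)\leq k-u_a-u_b.
\end{equation}
The \emph{path} of a fan $(q_1,\dots,q_t)$ is the polygonal path through its points in this order.

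\begin{lemma}\label{lem:fan}
Suppose that no weighting satisfies the hypothesis of Theorem~\ref{thm:hall}. Then there is a fan $Q$ at some vertex $a\notin B$ such that, in the notation~\eqref{eq:xy},
\begin{enumerate}[(a)]
\item $\st(Q)>k-u_a$;
\item $x$ is nonincreasing and $y$ is nondecreasing along the path of $Q$;
\item the path contains a point $r'$ with $x(r')\leq x(r)$ and $y(r')\leq y(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_1$ be the weighting that equals $1$ on all of $B$, and let $w$ be a small generic perturbation of its values on $B$. For a cell $\rho$ of $w$, the function $\ell_\rho$ is nonnegative on $P$, positive on $B$, and zero on $\rho\setminus B$. So $\rho\setminus B$ is empty, a single vertex, or a pair of adjacent vertices of $P$. An affine dependence among the points of $\rho$ would thus involve a point of $B$ and impose a nontrivial linear equation on $w$. By genericity, every cell of $w$ has exactly three points. As the perturbation is small, each of them is contained in a cell of $w_1$. The linear function $\ell$ of that cell is nonnegative on $P$ and satisfies
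\begin{equation}\label{eq:uniform}
\ell=0\text{ on }\rho\setminus B,\qquad\ell=1\text{ on }\rho\cap B,\qquad\ell(r)\geq1.
\end{equation}

Suppose that two vertices $a,b\notin B$ lie in a cell of $w$. Then $ab$ is an edge of $P$, and this cell $\{a,b,q\}$ is unique. Its function $\ell$ is proportional to $[a,b,\cdot\,]$, so~\eqref{eq:uniform} and~\eqref{eq:edge-average} give
\begin{equation}\label{eq:apex}
\st_w(\{a,b\})=[a,b,q]\leq[a,b,r]\leq k-u_a-u_b.
\end{equation}
Hence the hypothesis of Theorem~\ref{thm:hall} must fail for a single vertex: $\st_w(\{a\})>k-u_a$.

List the points that share a cell with $a$ in angular order. All of them lie in $B$, except that the first may be $b$ and the last may be $b'$. Those in $B$ form a fan $Q=(q_1,\dots,q_t)$ with $\st(Q)=\st_w(\{a\})$. This proves (a). Either $q_1$ lies on the edge $ab$, or $b\notin B$ and $\{a,b,q_1\}$ is a cell. In both cases $y(q_1)\leq y(r)$, in the second by~\eqref{eq:apex}. In the same way, $x(q_t)\leq x(r)$.

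Write $x_i=x(q_i)$ and $y_i=y(q_i)$. The angular order means that $x_iy_{i+1}-x_{i+1}y_i>0$. By~\eqref{eq:uniform}, the function $\ell$ belonging to the cell $\{a,q_i,q_{i+1}\}$ is
\[
\ell=\frac{(y_{i+1}-y_i)\,x+(x_i-x_{i+1})\,y}{x_iy_{i+1}-x_{i+1}y_i}.
\]
It is nonnegative at $b$ and $b'$, which proves (b).

For (c), let $r'$ be the first point of the path with $x(r')\leq x(r)$. If $r'=q_1$, then $y(r')\leq y(r)$ was shown above. Otherwise $x(r')=x(r)$, and $r'$ lies on a segment $q_iq_{i+1}$ with $x_i>x_{i+1}$. Then $\ell(r')=1\leq\ell(r)$ yields $y(r')\leq y(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We may assume that Lemma~\ref{lem:fan} applies. Among the fans at $a$ with properties (a)--(c), let $Q=(q_1,\dots,q_t)$ be a shortest one. We show that it satisfies the hypotheses of Theorem~\ref{thm:flip}, possibly after reversing it and interchanging $b$ with $b'$.

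Put $m=k-u_a-u_b$ and $D=[a,b,b']\leq V$, and again write $x_i=x(q_i)$, $y_i=y(q_i)$. By (b), (c) and~\eqref{eq:edge-average},
\[
y(r')\leq m\qquad\text{and}\qquad x_t\leq x(r')\leq k-u_a-u_{b'}.
\]
So the second inequality of~\eqref{eq:edges} holds. For $p\in P$, the triangles $abp$ and $apb'$ have disjoint interiors, so $x(p)+y(p)\leq V$. Moreover, $x+y$ equals $0$ at $a$ and $D$ at $b$. Averaging over $u$ and using $k\geq V$, we get
\begin{equation}\label{eq:sum}
x(r')+y(r')\leq x(r)+y(r)\leq m+\frac DV\,u_b\leq k-u_a.
\end{equation}
These statements hold for either order of $b$ and $b'$. If $t=1$, then $\st(Q)=x(r')+y(r')$, and~\eqref{eq:sum} contradicts (a). So $t\geq2$.

\smallskip
\emph{Case $t\geq3$.} We choose the order so that $r'$ lies on the path of $Q'=(q_2,\dots,q_t)$. Then $Q'$ has properties (b) and (c), so $\st(Q')\leq k-u_a$ by minimality. The first inequality of~\eqref{eq:edges} holds because $y_1\leq y_2\leq y(r')\leq m$.

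\smallskip
\emph{Case $t=2$.} We choose the order so that $x_2+y_2\leq x_1+y_1$. For $s\in[0,1]$, let $q(s)=(1-s)q_1+sq_2$ and
\[
\varphi(s)=(1-s)\st(Q)+s\st(Q')=y(q(s))+x_2+(1-s)[a,q_1,q_2].
\]
By~\eqref{eq:sum}, $\varphi(1)=x_2+y_2\leq x(r')+y(r')\leq k-u_a<\varphi(0)$. So $\varphi$ is strictly decreasing, and there is a unique $\theta\in(0,1]$ with $\varphi(\theta)=k-u_a$. We have to show that $y(q(\theta))\leq m$.

This is clear if $y_2\leq m$. Otherwise there is a point $q(s)$ between $r'$ and $q_2$ with $y(q(s))=m$. Since $x+y$ is nonincreasing from $q_1$ to $q_2$, inequality~\eqref{eq:sum} gives $x(q(s))\leq Du_b/V$. Furthermore,
\[
D\,[a,q_1,q_2]=x_1y_2-x_2y_1=x_1(x_2+y_2)-x_2(x_1+y_1)\leq(x_1-x_2)(x_2+y_2)\leq V(x_1-x_2).
\]
Therefore
\[
\varphi(s)\leq m+\frac VD\big(x_2+(1-s)(x_1-x_2)\big)=m+\frac VD\,x(q(s))\leq m+u_b=k-u_a.
\]
It follows that $\theta\leq s$, and so $y(q(\theta))\leq y(q(s))=m$.
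\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

Theorem~\ref{thm:main} also bounds the moves needed to connect the solutions of an integer program with two equations.

\begin{corollary}
Let $M\in\Z^{2\times n}$ have rank two and distinct nonzero columns. Let $V$ be the normalized area of the convex hull of the columns and the origin. Then any two nonnegative integer solutions of $Mu=c$ are joined by a sequence of nonnegative integer solutions in which each step removes at most $V$ columns and adds at most $V$ columns, counted with multiplicity.
\end{corollary}

\begin{proof}
Let $A$ consist of the columns and the origin. Passing to the lattice generated by $A$ does not increase the normalized area. Add copies of the origin to the shorter of the two solutions, so that both have the same size. By Theorem~\ref{thm:main} and the correspondence between binomial generating sets and connecting moves~\cite[Theorem 3.1]{DS}, the two multisets are joined by moves of degree at most $V$. Now discard the copies of the origin.
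\end{proof}

The following example shows that the second alternative in Theorem~\ref{thm:dichotomy} cannot be omitted.

\begin{example}\label{ex:gap}
Let $P$ be the triangle with vertices $o=(0,0)$, $a=(4,0)$ and $b=(0,4)$, so that $V=16$. Let $B=\{(1,0),(0,1)\}$, and let $u_o=12$ and $u_a=u_b=2$. The centroid $(\frac12,\frac12)$ lies in $\conv(B)$. For any weighting, the cell at the edge $ab$ contains a point of $B$, say $(1,0)$. Then every cell other than $B\cup\{o\}$ contains $b$, so $\st_w(\{b\})\geq15>k-u_b$.
\end{example}

The definition of an exchange and the deduction of Theorem~\ref{thm:main} make sense in every dimension. Sturmfels' problem would therefore be solved completely by a proof of the following statement.

\begin{conjecture}
For every $d$, if~\eqref{eq:standing} holds and $Au/k\in\conv(B)$, then an exchange exists.
\end{conjecture}

The proofs of Proposition~\ref{prop:cycle} and Theorem~\ref{thm:hall} carry over to all dimensions. What is special to the plane is that a nearly constant weighting can violate Hall's condition only at a single vertex, and that one partial flip repairs the violation. For $d\geq3$ it seems necessary to interpolate between several triangulations of the same cell at once, and we have no analogue of Lemma~\ref{lem:mix} for that situation.

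\end{document}
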